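# Polylogarithmic Linear Swap Regret in General Convex Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct deterministic uncoupled learning dynamics under which every player of an $n$-player convex game has linear swap regret $O(n\,\mathrm{poly}(d)\log^{10}T)$ after $T$ rounds. The strategy sets are arbitrary $d$-dimensional convex bodies given by separation oracles, and the amortized time per round is $\mathrm{poly}(d,\log T)$. The best previous bounds were $\tilde O(T^{1/3})$ for polytopes given by inequalities and $O(\sqrt T)$ for general bodies. Our result answers a question of Pollatos and Marchesi, who asked for polylogarithmic regret on such polytopes. With time per round polynomial in $T$, the guarantee extends to finite-dimensional families of nonlinear deviations, such as polynomials of fixed degree. The main tool strengthens the semi-separation oracle of Daskalakis, Farina, Fishelson, Pipis and Schneider: whenever it does not find a cut, it returns a fixed point together with a linear rule for moving away from that point.

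## 1 Introduction

When the players of a game minimize regret, the empirical distribution of their play approaches an equilibrium. The strength of this guarantee depends on which deviations are allowed and on how fast the regret grows. Against an adversary, growth of order $\sqrt T$ is unavoidable. Players who face one another can do much better. In normal-form games, uncoupled dynamics achieve polylogarithmic external regret [DFG21] and polylogarithmic swap regret [ADF+22, AFK+22].

Less is known for *convex games*, where each player chooses a point of a convex body and payoffs are affine in each player's choice. Logarithmic external regret is attainable there [FAL+22]. A stronger benchmark is *linear swap regret*, which compares a player with every affine map of its strategy set into itself and leads to linear correlated equilibria. Daskalakis et al. [DFF+25] showed how to keep it at $O(\sqrt T)$ against an adversary using only oracle access to the strategy set. They did not study faster rates in self-play. Pollatos and Marchesi [PM26] recently obtained $O(\log T)$ in extensive-form games and $\tilde O(T^{1/3})$ on polytopes given by inequalities. They left the following open.

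> **Question 1.** Do efficient uncoupled dynamics achieve polylogarithmic linear swap regret on every polytope given by inequalities, with polynomial dependence on its description length?

General convex bodies present a further obstacle. Recognizing their affine self-maps can take exponentially many oracle calls [DFF+25, Theorem 3.4], and we know of no earlier bound below $\sqrt T$.

> **Question 2.** Are such rates possible when the strategy sets are given only by oracles, and for deviations richer than affine maps?

We answer both questions affirmatively.

**Theorem 1.1** (Informal; see Theorem 6.1 and Corollary 6.2). *In every convex game whose strategy sets have separation oracles, there are deterministic uncoupled dynamics that give each player linear swap regret $O(nd^9\log^{10}(dT))$ in total time $T\cdot\mathrm{poly}(d,\log T)$. Here $d$ is that player's dimension. For polynomial deviations of any fixed degree, the regret is $O(n\,\mathrm{poly}(d)\log^{10}T)$, with time $\mathrm{poly}(d,T)$ per round.*

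We have not optimized the exponents. For normal-form and extensive-form games, the specialized bounds cited above remain sharper.

### 1.1 Technical Approach

In the framework of Gordon, Greenwald and Marks [GGM08], a player learns a deviation $\bar\phi$ and plays a fixed point of it. Existing fast rates rest on showing that this fixed point moves slowly, so that the other players can predict their payoffs. On general bodies it need not move slowly. The map $x\mapsto(1-\epsilon+i\theta)x+\epsilon/2$ sends the complex unit disc into itself whenever $|\theta|\le\sqrt\epsilon/2$. Yet its fixed point moves by a constant as $\theta$ goes from $0$ to $\epsilon$, which is a vanishing fraction of that range.

We therefore let fixed points jump, but only between blocks of $O(\log^2T)$ rounds. Playing the fixed point throughout a block would leave a regret potential unchanged to first order and raise it to second order. We cancel this second-order cost within the same block, in three steps.

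1. **Semi-separation with a response (Section 3).** The key idea of [DFF+25] is that one need not verify that $\bar\phi$ is a valid deviation. It suffices either to cut $\bar\phi$ off or to find its fixed point. Our oracle either cuts near $\bar\phi$ or returns strategies $x_v$ with $\bar\phi(x_v)-x_v\approx-Bv$, where $B$ is *symmetric*, positive semidefinite, and dominates the second-order cost.

2. **A barrier for the shell (Section 4).** As in [DFF+25], the cuts define a *shell* that contains all valid deviations. We choose a regularizer for which each cut lowers the potential, so only polylogarithmically many cuts occur.

3. **Play within a block (Section 5).** Each player sets $v$ to a weighted sum of the gradients seen so far in the block. If everyone does so, all gradients are nearly low-degree polynomials in time. On such sequences, the rule gains enough in the norm defined by $B$ to pay the second-order cost.

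### 1.2 Related Work

The closest work is [PM26], which stabilizes the fixed point by mixing the learned deviation with a constant map. Balancing stability against the resulting bias gives the rate $T^{1/3}$. Against adversaries, the bound of [DFF+25] was improved to $O(d\sqrt T)$ in [AFF+26]. Zhang et al. [ZAT+25] extended semi-separation to finite-dimensional nonlinear deviations using expected fixed points, again with $\sqrt T$ regret.

Several of our ingredients have precedents. High-order smoothness of self-play was introduced in [DFG21]. Blocks of inner rounds appear in the clairvoyant dynamics of [PSS22], whose guarantee concerns a subsequence of the rounds. Ours counts every round. Hazan et al. [HHLL18] charge near-central cuts to a regret potential. Our regularizer combines the logarithmic and volumetric barriers, as is done in cutting-plane methods [Vai96, Ans97, LSW15].

## 2 Preliminaries

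### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean norm, and $\|y\|_G^2=y^\top Gy$. Matrices that represent deviations are treated as vectors, with the entrywise inner product. For all other matrices, $\|\cdot\|$ is the operator norm unless stated otherwise.

### 2.2 Convex Games and $\Phi$-Regret

A convex game has compact convex strategy sets $P_1,\dots,P_n$ and utilities $U_i:\prod_jP_j\to[-1,1]$ that are affine in each argument. In each of $T\ge2$ rounds, player $i$ chooses a finitely supported distribution $\mu^i_t$ on $P_i$. It then observes the gradient $u^i_t$ of $U_i$ in its own argument, evaluated at the means of the other players' distributions. Dynamics are *uncoupled* if a player's choices depend only on its own strategy set, its own past gradients, $n$ and $T$. We drop the player index where possible.

Let $P\subset\mathbb R^d$, let $\psi:P\to\mathbb R^k$ be an efficiently computable feature map, and put $D=dk$. A matrix $\phi\in\mathbb R^{d\times k}$ defines the map $\phi(x)=\phi\,\psi(x)$. Let $\Phi$ be the convex set of matrices with $\phi(P)\subseteq P$. We assume that some matrix $\mathrm{Id}\in\Phi$ represents the identity. The $\Phi$-regret is

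$$\max_{\phi\in\Phi}\sum_t\mathbb E_{x\sim\mu_t}\langle u_t,\phi(x)-x\rangle=\max_{\phi\in\Phi}\langle W,\phi-\mathrm{Id}\rangle,\qquad W=\sum_tu_t\,\mathbb E_{\mu_t}[\psi(x)]^\top .$$

Linear swap regret is the case $\psi(x)=(x,1)$. If every player has regret at most $\epsilon T$, then the average of the played product distributions is an $\epsilon$-approximate $\Phi$-equilibrium.

### 2.3 Oracle Access

We access $P$ through a separation oracle. As in the main text of [DFF+25], we use exact real arithmetic and count matrix factorizations and exact convex optimization as polynomial-time operations. We do not analyze bit complexity.

**Assumption 2.1.** The player knows $R\ge1$ such that:

- $P$ contains the unit ball and lies in the ball of radius $R$, both centered at $0$;
- $\|\psi(x)\|\le2R$ on $P$;
- every entry of every $\phi\in\Phi$ lies in $[-R,R]$.

For affine maps, the first condition implies the other two, by evaluating $\phi$ at $0$ and at $\pm e_l$. An affine change of coordinates, computable in oracle-polynomial time for a well-bounded body, gives $R=(d+1)\sqrt d$ [GLS93, Theorem 4.6.1]. This change does not affect the regret. For polynomials of fixed degree, the assumption then holds with $k,R=\mathrm{poly}(d)$, since boundedness on the unit ball bounds each coefficient.

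Throughout, we set

$$\delta=1/T,\qquad \ell=\ln(4R^2\sqrt D\,T),\qquad \kappa=220\,Dd^2R^2\ell .$$

Assumption 2.1 has two consequences. First, every gradient has norm at most $1$. Second, $\Phi$ contains the ball of radius $1/(2R)$ around $0$. By convexity it therefore contains the ball of radius $\delta/(2R)$ around $(1-\delta)\phi$, for every $\phi\in\Phi$.

We use the original semi-separation oracle as a subroutine.

**Lemma 2.2** ([DFF+25, Lemma 4.1]). *Given an affine map $\phi$, one can compute in oracle-polynomial time either a fixed point of $\phi$ in $P$ or a hyperplane separating $\phi$ from the affine self-maps of $P$.*

## 3 Semi-Separation with a Response

We first define the strengthened oracle. We then implement it for affine maps, where it is fast and uses pure strategies, and for general features.

**Definition 3.1.** A *probe* consists of matrices $\bar\phi,\Delta_1,\dots,\Delta_D$ such that all entries of the *tips* $\bar\phi\pm\Delta_j$ lie in $[-R,R]$.

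A *cut* is a pair $(a,\phi')$ such that $\|a\|=1$, $\phi'$ is $\bar\phi$ or a tip, and $\langle a,\phi\rangle\le\langle a,\phi'\rangle$ for all $\phi\in\Phi$.

A *response* consists of a symmetric matrix $B\succeq0$ with $\|B\|\le\kappa$ and distributions $\mu_v$ on $P$, indexed by $v\in\mathbb R^d$ with $\|v\|\le1$, such that:

- **(R1)** the mean of $\mu_v$ is an affine function of $v$;
- **(R2)** $\|\mathbb E_{\mu_v}[\bar\phi(x)-x]+Bv\|\le\kappa/T$;
- **(R3)** $\sum_j\big(\mathbb E_{\mu_v}\langle u,\Delta_j(x)\rangle\big)^2\le\kappa\,(u^\top Bu+1/T)$ whenever $\|u\|\le1$.

Call the $2D$ points $\bar\phi(x)\pm\Delta_j(x)$ the *children* of $x$. If $x\in P$ has a child $\phi'(x)\notin P$, we obtain a cut: take $w$ separating $\phi'(x)$ from $P$, and let $a$ be the normalization of $w\psi(x)^\top$.

**Lemma 3.2.** *Let $B,C\succeq0$ be $d\times d$ matrices. Suppose $e^\top Ce\le b_1\beta+b_0$ for every unit eigenvector $e$ of $B$, where $\beta$ is its eigenvalue. Then $C\preceq d(b_1B+b_0I)$.*

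*Proof.* Write a vector as $\sum_ly_l$ along an orthonormal eigenbasis of $B$, and use $\|\sum_ly_l\|_C^2\le d\sum_l\|y_l\|_C^2$. ∎

### 3.1 Affine Deviations

The idea is to examine the random walk that applies $\bar\phi$ with a small random perturbation at each step. If the tips are valid deviations, the covariance ellipsoid of this walk fits inside $P$, after a slight shrinking, and supplies the response.

> **Algorithm 1: cut or response for affine maps**
>
> 1. Apply Lemma 2.2 to $\bar\phi$. Return the cut if one is found. Otherwise let $p\in P$ be the fixed point.
> 2. Let $A$ and $E_j$ be the linear parts of $\bar\phi$ and $\Delta_j$. Put $N=I-A$, $c_j=\Delta_j(p)$, $\rho^2=1/\ell$, and
> $$C(S)=\frac1D\sum_j\big(c_jc_j^\top+E_jSE_j^\top\big),\qquad S_0=0,\qquad S_{h+1}=AS_hA^\top+\rho^2C(S_h).$$
> Compute $S_T$ and $S=\frac1T\sum_{h<T}S_h$.
> 3. Test whether the $2d$ points $(1-\delta)(p\pm\frac13S_T^{1/2}e_l)$ lie in $P$. If one does not, return the cut constructed in the proof below.
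> 4. By polar decomposition, choose an orthogonal $O$ with $NS^{1/2}O=(NSN^\top)^{1/2}$, and put $K=S^{1/2}O/(3\sqrt d)$. Return $B=(1-\delta)NK$, with $\mu_v$ the point mass at $x_v=(1-\delta)(p+Kv)$.

**Lemma 3.3.** *Algorithm 1 returns a cut or a response. It takes time $\mathrm{poly}(d,\log T)$, plus $T\cdot\mathrm{poly}(d)$ if the test in Step 3 fails.*

*Proof.* The recursion in Step 2 is affine, so repeated squaring computes $S_T$ and $S$ in time $\mathrm{poly}(d,\log T)$. The recursion is also monotone, so $S_0\preceq S_1\preceq\cdots$ and $S\preceq S_T$.

*Suppose the test succeeds.* The convex hull of the tested points contains $(1-\delta)(p+S_T^{1/2}y/(3\sqrt d))$ for all $\|y\|\le1$. Hence $x_v\in P$ and $\|S_T\|^{1/2}\le6\sqrt d\,R$. The matrix $B$ is symmetric and positive semidefinite, with $\|B\|\le(1+dR)\cdot2R\le\kappa$.

Property (R1) is immediate. Property (R2) follows from
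$$\bar\phi(x_v)-x_v=-Bv+\delta\bar\phi(0).$$

For (R3), averaging the recursion gives
$$\rho^2C(S)=S-ASA^\top+S_T/T\preceq NS+SN^\top+S_T/T .$$
Let $e$ be a unit eigenvector of $B$ with eigenvalue $\beta$. Then $\|S^{1/2}N^\top e\|=3\sqrt d\,\beta/(1-\delta)\le6\sqrt d\,\beta$. By Cauchy–Schwarz,
$$\rho^2e^\top C(S)e\le72dR\beta+36dR^2/T .$$
Lemma 3.2 gives $C(S)\preceq72d^2R^2\ell\,(B+I/T)$. Finally, $\Delta_j(x_v)=(1-\delta)(c_j+E_jKv)+\delta\Delta_j(0)$ and $KK^\top\preceq S$. For $\|u\|\le1$, therefore,
$$\sum_j\langle u,\Delta_j(x_v)\rangle^2\le3D\,u^\top C(S)u+3DdR^2/T^2\le\kappa\,(u^\top Bu+1/T).$$

*Suppose the test fails at a point $z$.* The separation oracle gives $w$ with $\langle w,z\rangle=1$ and $\langle w,x\rangle\le1$ on $P$. Since $P$ contains the unit ball, $\|w\|\le1$. So the affine function
$$\sigma(x)=\frac{1-\langle w,x\rangle}{1+R}$$
maps $P$ into $[0,1]$.

Consider the walk $X_{h+1}=\bar\phi(X_h)+\rho\xi\Delta_j(X_h)$, where the index $j$ and the sign $\xi$ are drawn uniformly and independently at each step. For the walk started at $x\in\mathbb R^d$, define
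$$\sigma_h(x)=\mathbb E\,\sigma(X_h),\qquad F_h(x)=\big(\mathbb E\,\sigma(X_h)^2\big)^{1/2},\qquad f_h=F_h^{\gamma}-\sigma_h,$$
where $\gamma=1+\rho^2\le2$. For each realization of the noise, $X_h$ is affine in $x$. Thus $\sigma_h$ is affine, $F_h$ is convex, and $F_h^2$ is quadratic. All of these functions can be computed recursively in time $T\cdot\mathrm{poly}(d)$. Note that $f_0\le0$ on $P$.

We first show that $f_T(p)>0$. Started at $p$, the walk has mean $p$ and covariance $S_h$ at step $h$. From $\langle w,z\rangle=1$ we get $\langle w,p\rangle+\frac13\|S_T^{1/2}w\|\ge1+\delta$. Hence
$$F_T(p)\ge\frac{\|S_T^{1/2}w\|}{1+R}\ge3\Big(\sigma(p)+\frac\delta{1+R}\Big).$$
In particular $F_T(p)\ge e^{-\ell}$, so $F_T(p)^\gamma\ge F_T(p)/e>\sigma(p)=\sigma_T(p)$.

Next we show that every $x$ has a child $y$ with $f_{h-1}(y)\ge f_h(x)$. Choose $j$ such that
$$F_h(x)^2\le\mathbb E_\xi F_{h-1}\big(\bar\phi(x)+\rho\xi\Delta_j(x)\big)^2 .$$
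Let $y_\pm=\bar\phi(x)\pm\Delta_j(x)$, and write $F_{h-1}(y_\pm)=b\pm b'$. Convexity bounds the right-hand side by $b^2+\rho^2b'^2$. Bonami's two-point inequality [Bon70] states that, for $1\le\gamma\le2$,
$$\big(b^2+(\gamma-1)b'^2\big)^{\gamma/2}\le\tfrac12\big(|b+b'|^\gamma+|b-b'|^\gamma\big).$$
Also, $\sigma_h(x)$ is the average of $\sigma_{h-1}(y_+)$ and $\sigma_{h-1}(y_-)$. So $f_h(x)$ is at most the average of $f_{h-1}(y_+)$ and $f_{h-1}(y_-)$, which proves the claim.

Starting from $p$, follow such children for $T$ steps. The final point has $f_0>0$, so it lies outside $P$. Some step therefore goes from a point of $P$ to a child outside $P$, and this gives a cut. ∎

### 3.2 General Features

For nonlinear deviations, we obtain the response by reweighting a long trajectory.

**Lemma 3.4.** *Under Assumption 2.1, a cut or a response for any probe can be computed in time $\mathrm{poly}(d,k,T)$.*

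*Proof.* Let $\chi(x)=(x,xx^\top)$, regarded as a vector, so that $\|\chi\|\le2R^2$ on $P$. Let $\bar\chi(x)$ be the average of $\chi$ over the children of $x$.

We build points $x_0=0,x_1,\dots,x_{T^2}$ in $P$. If $x_h$ has a child outside $P$, return a cut. Otherwise choose a child $x_{h+1}$ for which the increment $\chi(x_{h+1})-\bar\chi(x_h)$ has nonpositive inner product with the sum of the earlier increments. Such a child exists because the candidate increments average to zero.

Each increment has norm at most $4R^2$, so their sum has norm at most $4R^2T$. Let $\mu$ be uniform on $x_0,\dots,x_{T^2-1}$. Telescoping gives $\|\mathbb E_\mu[\bar\chi-\chi]\|\le8R^2/T$.

Put $y=x-\bar\phi(x)$ and $C=\frac1D\sum_j\mathbb E_\mu[\Delta_j(x)\Delta_j(x)^\top]$. On the support of $\mu$ we have $\bar\phi(x)\in P$, since it is an average of children. The two components of $\chi$ give, for every unit vector $e$,
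$$\|\mathbb E_\mu y\|\le\frac{8R^2}T,\qquad e^\top Ce\le\mathbb E_\mu\big[\langle e,x\rangle^2-\langle e,\bar\phi(x)\rangle^2\big]+\frac{8R^2}T\le2R\,\mathbb E_\mu|\langle e,y\rangle|+\frac{8R^2}T.$$

Let $V$ be the span of the vectors $y$. By Lewis's theorem [Lew78], there is a positive definite operator $B_0$ on $V$ such that $\tilde y=B_0^{-1}y$ satisfies
$$\mathbb E_\mu\big[\tilde y\tilde y^\top/\|\tilde y\|\big]=I_V,$$
where terms with $y=0$ are omitted. It can be computed because $B_0^{-1}$ minimizes the convex function $X\mapsto\mathbb E_\mu\|Xy\|-\ln\det X$. Extend $B_0$ by zero on $V^\perp$. Taking traces gives $\mathbb E_\mu\|\tilde y\|\le d$.

Define $w_v(x)=\langle\tilde y,v\rangle/\|\tilde y\|\in[-1,1]$, with value $0$ when $y=0$. Then $\mathbb E_\mu[w_vy]=B_0v$. Set $B=B_0/2$, and let $\mu_v$ have density $1+\frac12(w_v-\mathbb E_\mu w_v)\in[0,2]$ with respect to $\mu$. Then $\|B\|\le R$, property (R1) holds, and (R2) holds with error at most $12R^2/T$.

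For a unit eigenvector $e$ of $B$ with eigenvalue $\beta$, we have $\mathbb E_\mu|\langle e,y\rangle|\le2\beta\,\mathbb E_\mu\|\tilde y\|\le2d\beta$. Lemma 3.2 gives $C\preceq8d^2R^2(B+I/T)$. By Jensen's inequality, the left side of (R3) is at most $2D\,u^\top Cu$, which proves (R3). ∎

## 4 A Barrier for the Shell

The *shell* is a polytope containing $\Phi$. It is defined by $m$ constraints $s_i(\phi)=b_i-\langle a_i,\phi\rangle\ge0$ with $\|a_i\|=1$. Initially it is the box $[-R,R]^D$, so $m=2D$. A cut $(a,\phi')$ adds the constraint $\langle a,\phi'-\phi\rangle\ge0$. On the box, every slack is at most $\omega=2R\sqrt D$.

Put $r=\sqrt{8\ell}$ and $\Lambda=(10r)^4$. On the interior of the shell, define
$$H(\phi)=\sum_i\frac{a_ia_i^\top}{s_i(\phi)^2},\qquad \mathcal R(\phi)=\frac\Lambda2\ln\det\big(\omega^2H(\phi)\big)+\sum_i\ln\frac\omega{s_i(\phi)} .$$
For a step size $\eta>0$, the *potential* is
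$$\Psi(W)=\max_\phi\big\{\eta\langle W,\phi-\mathrm{Id}\rangle-\mathcal R(\phi)\big\}.$$
The *current probe* consists of the maximizer $\bar\phi$ and the matrices $\Delta_j=H(\bar\phi)^{-1/2}e_j$. Its tips lie in the shell, because $\sum_i\langle a_i,\Delta_j\rangle^2/s_i(\bar\phi)^2=1$.

**Lemma 4.1.**

*(a) We have $\mathcal R\ge0$, and $\mathcal R((1-\delta)\phi)\le\Lambda D(\ell+\frac12\ln m)+m\ell$ for every $\phi\in\Phi$.*

*(b) If $\zeta^2:=\sum_j\langle Z,\Delta_j\rangle^2\le1/16$, then $\Psi(W+Z/\eta)\le\Psi(W)+\langle Z,\bar\phi-\mathrm{Id}\rangle+\zeta^2$.*

*(c) Adding a cut for the current probe lowers $\Psi(W)$ by at least $2\ell$.*

*Proof.* The box constraints give $\omega^2H\succeq I$, so $\mathcal R\ge0$. At $(1-\delta)\phi$ every slack is at least $\delta/(2R)=\omega e^{-\ell}$, so $\omega^2H\preceq me^{2\ell}I$. This proves (a).

For the other parts, define
$$\tau_i=\frac{a_i^\top H^{-1}a_i}{s_i^2},\qquad Q=\sum_i\tau_i\frac{a_ia_i^\top}{s_i^2}.$$
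We use the known inequality $\nabla^2(\frac12\ln\det H)\succeq Q$, which holds at every interior point [Vai96, Ans97]. It shows that $\mathcal F=\mathcal R-\eta\langle W,\cdot\rangle$ is convex, with Hessian at least $H+\Lambda Q$. From now on, $H,Q,s_i,\tau_i$ denote the values at the minimizer $\bar\phi$ of $\mathcal F$, and $G=H+\Lambda Q$. We claim that, throughout the interior of the shell,
$$\mathcal F(\bar\phi+y)-\mathcal F(\bar\phi)\ge\tfrac14\|y\|_G\min\{\|y\|_G,r\}.\tag{1}$$

Suppose $\|y\|_G\le r$, and put $z_i=\langle a_i,y\rangle/s_i$. Then $z_i^2\le\tau_i\|y\|_H^2$ and $\tau_iz_i^2\le\|y\|_Q^2$. Multiplying gives $z_i^4\le\|y\|_G^4/\Lambda$, so $|z_i|\le0.1$. On the segment from $\bar\phi$ to $\bar\phi+y$, all slacks therefore change by a factor in $[0.9,1.1]$. Along it,
$$H/1.21\preceq H(\phi)\preceq H/0.81,\qquad Q(\phi)\succeq(0.81/1.21^2)\,Q\succeq Q/2 .$$
So the Hessian of $\mathcal F$ is at least $G/2$ on the segment. This proves (1) for $\|y\|_G\le r$, and convexity gives the remaining case.

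For (b), note that $\langle Z,y\rangle\le\zeta\|y\|_H\le\zeta\|y\|_G$ and $\zeta\le r/4$. By (1), $\langle Z,y\rangle-\mathcal F(\bar\phi+y)+\mathcal F(\bar\phi)\le\zeta^2$ for all $y$, as required.

For (c), let $s(\phi)=\langle a,\phi'-\phi\rangle$ be the new slack. The cut shrinks the domain, and it increases $\mathcal F$ pointwise by at least
$$\frac\Lambda2\ln\Big(1+\frac{a^\top H(\phi)^{-1}a}{s(\phi)^2}\Big)\ge0 .$$
Write $\phi=\bar\phi+y$. If $\|y\|_G\ge r$, then (1) already gives $\mathcal F(\phi)\ge\mathcal F(\bar\phi)+r^2/4$. Otherwise $\|\phi'-\bar\phi\|_H\le1$ gives $s(\phi)\le(1+r)\|a\|_{H^{-1}}$. The fraction above is then at least $0.81/(1+r)^2\ge1/(5r^2)$, so the increase is at least $\Lambda/(20r^2)\ge r^2/4$. In both cases the new value exceeds the old minimum by at least $r^2/4=2\ell$. ∎

## 5 Play Within a Block

Set
$$g=3\lceil\log_2T\rceil+1,\qquad M=2g(g+1),\qquad \alpha=\frac1{2nM^3}.$$
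These parameters are the same for all players. Number the rounds of a block $t=1,\dots,M$. Each player holds a fixed response during the block and plays $\mu_{v_t}$, where
$$v_t=\alpha\,(M+1-t)\sum_{t'<t}t'\,u_{t'} .\tag{2}$$
The coefficients in (2) sum to $\alpha(M+1-t)\,t(t-1)/2\le1/(16n)$. Hence $\|v_t\|\le1$.

We show that this rule correlates positively with polynomial sequences, and then that self-play produces nearly polynomial sequences.

**Lemma 5.1.** *If $y_t$ is a real polynomial in $t$ of degree less than $g$, then*
$$\sum_{1\le t'<t\le M}t'(M+1-t)\,y_{t'}y_t\ge\frac M2\sum_{t=1}^My_t^2 .$$

*Proof.* Let $Y_h=\sum_{t\le h}y_t$ for $0\le h\le M$. This is a polynomial of degree at most $g$. Let $\bar Y$ be its mean, and put $\mathcal E=\sum_tt(M+1-t)y_t^2$.

We have $\mathcal E=\langle Y,\mathcal DY\rangle$ for the symmetric operator
$$(\mathcal DY)_h=h(M+1-h)(Y_h-Y_{h-1})-(h+1)(M-h)(Y_{h+1}-Y_h),$$
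which is the difference operator of the discrete Chebyshev polynomials. It annihilates constants, and it maps $h^l$ to $l(l+1)h^l$ plus lower-order terms. Its eigenvalues on polynomials of degree at most $g$ are therefore at most $g(g+1)$. Thus $\mathcal E\le g(g+1)\sum_h(Y_h-\bar Y)^2$.

Let $\Sigma$ be the left side of the lemma. Counting the intervals that contain two given rounds gives
$$2\Sigma+\mathcal E=\sum_{0\le h<h'\le M}(Y_{h'}-Y_h)^2=(M+1)\sum_h(Y_h-\bar Y)^2\ge2\mathcal E .$$
So $2\Sigma\ge\mathcal E\ge M\sum_ty_t^2$. ∎

**Lemma 5.2.** *Suppose all players follow (2) during a block. Then each player has a vector-valued polynomial $\bar u_t$ of degree less than $g$ with $\|u_t-\bar u_t\|\le2/T$ for $t=1,\dots,M$.*

*Proof.* Let $x^j(v)$ be the mean of player $j$'s distribution $\mu_v$. It is affine by (R1). Extend these maps and the multi-affine gradient maps to complex arguments. Replace $\alpha$ by $z\alpha$ in (2) for every player. The resulting vectors $u^i_t(z)$ and $v^i_t(z)$ are polynomials in $z$, and $z=1$ gives the actual play.

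We show by induction on $t$ that $\|u^i_t(z)\|\le2$ for all $i$ and all $|z|\le2$. The bound for earlier rounds gives $\|v^j_t(z)\|\le1/(4n)$. Write $v=b_1\hat v_1+\mathrm i\,b_2\hat v_2$, with real unit vectors $\hat v_1,\hat v_2$ and $0\le b_1,b_2\le\|v\|$. Then
$$x^j(v)=x^j(0)+\tfrac{b_1}2\big(x^j(\hat v_1)-x^j(-\hat v_1)\big)+\tfrac{\mathrm ib_2}2\big(x^j(\hat v_2)-x^j(-\hat v_2)\big).$$
This is an affine combination of points of $P_j$, and its coefficients have absolute sum at most $1+2\|v\|$. Gradients at real strategy profiles have norm at most $1$. Multi-affinity now gives $\|u^i_t(z)\|\le(1+\frac1{2n})^n\le2$.

By Cauchy's estimate, the coefficient of $z^h$ in $u^i_t(z)$ has norm at most $2\cdot2^{-h}$.

We next show by induction on $h$ that this coefficient is a polynomial in $t$ of degree at most $3h$. For $h=0$ it is constant. Rule (2) raises the order in $z$ by one and the degree in $t$ by at most three. So the coefficient of $z^h$ in each $v^j_t$ has degree at most $3h$. The coefficient of $z^h$ in $u^i_t$ is a sum of products of such coefficients whose orders add up to $h$, and the claim follows.

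Let $\bar u_t$ be the sum of the coefficients of orders $h\le\lceil\log_2T\rceil$. It has degree less than $g$, and the omitted terms have total norm at most $2/T$. ∎

**Corollary 5.3.** *If all players follow (2), then for each player and every symmetric $B\succeq0$,*
$$\sum_tu_t^\top Bv_t\ge\frac1{4nM^2}\sum_tu_t^\top Bu_t-\frac{M\|B\|}T .$$

*Proof.* Apply Lemma 5.1 to each coordinate of $B^{1/2}\bar u_t$ and multiply by $\alpha$. This gives the inequality for $\bar u$ with no error term. Replacing $\bar u$ by $u$ changes each product $\bar u_t^\top B\bar u_{t'}$ by at most $6\|B\|/T$. On each side of the inequality, these products have total weight at most $M/16$. ∎

## 6 Minimizing Regret in Self-Play

We now combine the three ingredients.

> **Algorithm 2: one player's dynamics**
>
> Set $\eta=1/(4nM^3\kappa)$ and $W=0$, and let the shell be $[-R,R]^D$. For each block of $M$ rounds:
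>
> 1. Compute the current probe, and run Lemma 3.3 (affine maps) or Lemma 3.4 (general features) on it. If a cut is returned, add it to the shell and repeat this step.
> 2. Using the returned response, play $\mu_{v_t}$ for $t=1,\dots,M$, with $v_t$ given by (2).
> 3. Add $\sum_tu_t\,\mathbb E_{\mu_{v_t}}[\psi(x)]^\top$ to $W$.

**Theorem 6.1.** *Suppose every player satisfies Assumption 2.1 and runs Algorithm 2. Then, at every time up to $T$, each player's $\Phi$-regret is*
$$O\big(n\,d^4k^2R^2\,\ell^{10}\big),$$
*where $d,k,R,\ell$ are that player's own parameters. Each player makes $O(D\ell^2)$ cuts in total and uses time $\mathrm{poly}(d,k,T,\log R)$ per round.*

*Proof.* We prove that every player maintains the invariant
$$\Psi(W)\le1-2\ell\,(m-2D).\tag{3}$$
We first derive its consequences.

*The number of cuts.* For every $\phi\in\Phi$, evaluating the potential at $(1-\delta)\phi$ and using Lemma 4.1(a) gives
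$$\Psi(W)\ge\eta\langle W,\phi-\mathrm{Id}\rangle-\eta R-\Lambda D\big(\ell+\tfrac12\ln m\big)-m\ell .\tag{4}$$
Here we used $\delta\langle W,\phi\rangle\le R$. Take $\phi=\mathrm{Id}$ and combine (4) with (3). Since $\eta R\le1$,
$$m\ell\le2+4D\ell+\Lambda D\big(\ell+\tfrac12\ln m\big).$$
Now $\ln m\le\ln(\Lambda D)+m/(\Lambda D)$ and $\ln(\Lambda D)=O(\ell)$. Hence $m=O(\Lambda D)=O(D\ell^2)$. In particular, Step 1 terminates whenever (3) holds, since cuts preserve (3) by Lemma 4.1(c). Every player thus enters Step 2 with a response.

*The invariant.* Initially $\Psi\le0$. It remains to show that all the blocks together raise $\Psi$ by at most $1$. Consider one complete block, and put $Z=\eta\sum_tu_t\,\mathbb E_{\mu_{v_t}}[\psi(x)]^\top$. By Cauchy–Schwarz and (R3),
$$\zeta^2=\sum_j\langle Z,\Delta_j\rangle^2\le\eta^2M\kappa\sum_t\Big(u_t^\top Bu_t+\frac1T\Big)=\frac\eta{4nM^2}\sum_t\Big(u_t^\top Bu_t+\frac1T\Big).$$
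Since $\|B\|\le\kappa$, we have $\zeta^2\le2\eta^2M^2\kappa^2\le1/16$. By (R2) and Corollary 5.3,
$$\langle Z,\bar\phi-\mathrm{Id}\rangle\le-\eta\sum_tu_t^\top Bv_t+\frac{\eta M\kappa}T\le-\frac\eta{4nM^2}\sum_tu_t^\top Bu_t+\frac{2\eta M\kappa}T .$$
The quadratic terms in these two bounds cancel. By Lemma 4.1(b), the block raises $\Psi$ by at most $3\eta M\kappa/T$. There are at most $T/M$ complete blocks, so the total increase is at most $3\eta\kappa\le1$. This proves (3), by induction over the blocks for all players simultaneously.

*The regret.* By (3), (4) and the bound on $m$, the regret at the end of any block is
$$O(D\ell^3/\eta)=O(nM^3\kappa D\ell^3)=O(n\,d^2D^2R^2\ell^{10}).$$
An unfinished block adds at most $2RM$.

*The running time.* Each probe requires one convex minimization over a shell with $O(D\ell^2)$ constraints, followed by one call to Lemma 3.3 or Lemma 3.4. ∎

**Corollary 6.2.** *For linear swap regret, each player plays pure strategies and has regret $O(nd^9\log^{10}(dT))$. After the initial change of coordinates, its total running time is $T\cdot\mathrm{poly}(d,\log T)$. If its strategy set is a polytope given by $q$ inequalities, then every round can be executed in time $\mathrm{poly}(d,q,\log T)$.*

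*Proof.* Take $k=d+1$ and $R=(d+1)\sqrt d$, first restricting a polytope to its affine hull if necessary. The slow branch of Lemma 3.3 always produces a cut, so it runs only $O(D\ell^2)$ times. This gives the total running time.

For a polytope, test each tip for membership in $\Phi$ before calling Algorithm 1. This takes $q$ linear programs per tip, and a failed test gives a cut. If all tips lie in $\Phi$, then no point of $P$ has a child outside $P$, so the slow branch cannot occur. ∎

This settles Question 1, with a regret bound that does not depend on the number of inequalities. Together with Theorem 6.1, it also settles Question 2.

**Remark 6.3** (Adversarial opponents). The regret bound uses the other players' behavior only through (3), which a player can check after each block. If the check ever fails, the player can switch permanently to an algorithm with an adversarial guarantee, such as that of [DFF+25] for affine maps. Against any gradients of norm at most $1$, its regret is then at most the bound of Theorem 6.1, plus $2RM$, plus the $\mathrm{poly}(d)\sqrt T$ regret of that algorithm. In self-play the switch never occurs.

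**Remark 6.4** (Unknown horizon). If $T$ is unknown, all players restart at powers of two. This costs one more logarithmic factor.
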